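\documentclass[a4paper,12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}

\title{Homotopy types of toric Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Calabi--Yau threefolds with Hodge numbers $(491,11)$ given by Batyrev's construction.
For an explicit class of triangulations of the reflexive simplex, we prove that the integral cohomology ring of the threefold determines the triangulation of the two-dimensional faces.
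It follows that the Kreuzer--Skarke list yields more than $10^{257}$ homotopy types of Calabi--Yau threefolds.
The known upper bound is $1.211\cdot 10^{296}$, while the lower bounds in the literature come from direct enumeration.
\end{abstract}

%--------------------------------
\section{Introduction}\label{sc:intro}
%--------------------------------

A fine regular star triangulation of a four-dimensional reflexive polytope defines a toric variety whose general anti-canonical hypersurface is a smooth projective Calabi--Yau threefold \cite{Bat}.
The polytopes were classified by Kreuzer--Skarke \cite{KS}, and it is an open problem how many topologically distinct threefolds they produce.
By Wall's theorem \cite{Wal}, two triangulations that agree on the $2$-faces give diffeomorphic threefolds, at least when these are simply connected with torsion-free homology \cite{DMR}.
Upper bounds therefore follow from counting triangulations of polygons.
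A lower bound requires a converse, and the difficulty is that an isomorphism of cohomology rings has no a priori reason to respect toric divisors, effective classes or K\"ahler classes.
In this paper, we prove such a converse for a large class of triangulations of the polytope with the largest Picard number.

We now describe this class.
In $\bR^3$, we put $e:=(1,0,0)$, $s:=-e$, and
\begin{gather*}
w_j:=(-3,-2,j-1)\quad (0\le j\le 7),\\
w_8:=(-2,-1,4),\quad w_9:=(-1,0,2),\quad w_{10}:=(0,1,0),\quad w_c:=(-1,-1,3).
\end{gather*}
For $j\in\{1,3,5,7,9\}$, we also have the lattice points $t_j:=(w_j-e)/2$ and $\bar t_j:=(w_j+e)/2$.
Observe that $\bar t_7=w_c$.
Square brackets will denote convex hulls.
Let $\Delta_0:=[e,w_0,w_7,w_{10}]$ and $m(p):=1-p_1-p_2+6p_3$.
Then
\begin{equation}
\Delta:=\{(p,p_4)\in\Delta_0\times\bR \mid |p_4|\le m(p)\}
\end{equation}
is the reflexive simplex of the Kreuzer--Skarke list with $(h^{1,1},h^{2,1})=(491,11)$.
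We write $p^\pm:=(p,\pm m(p))$, and drop the sign for the points $e,w_0,w_{10}$, where $m$ vanishes.

The $2$-skeleton of $\Delta$ consists of the two images of $\partial\Delta_0$ under $p\mapsto p^\pm$ and of three \emph{large faces}, which lie over the edges $[w_7,w_0]$, $[w_7,w_{10}]$ and $[w_7,e]$.
For $k\in\{1,\dots,9,c\}$, the \emph{row} $R_k$ is the set of lattice points of $\Delta$ over $w_k$, ordered by $p_4$.
It runs from $w_k^-$ to $w_k^+$, and its length $\ell_k=2m(w_k)$ is as follows:
\[
\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&c\\\hline
\ell_k&12&24&36&48&60&72&84&56&28&42
\end{array}
\]
A \emph{segment} of $R_k$ joins two consecutive points of $R_k$.
The rows cut the large faces into \emph{strips} of width one.
The three strips containing $e,w_0,w_{10}$ have only one unimodular triangulation each.
The other nine lie between \emph{adjacent} rows, namely $R_j,R_{j+1}$ $(1\le j\le 8)$ and $R_7,R_c$.

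Let $S$ be the triangulation of $\partial\Delta_0$ with the triangles $[w_0,w_{10},s]$, $[w_0,w_{10},e]$ and
\begin{equation}\label{eq:S}
[w_k,s,t_j],\quad [w_k,t_j,w_j],\quad [w_k,w_j,\bar t_j],\quad [w_k,\bar t_j,e]\qquad (j\text{ odd},\ k=j\pm1).
\end{equation}
A \emph{layered triangulation} $T$ of the $2$-skeleton of $\Delta$ consists of the two images of $S$ and an arbitrary unimodular triangulation of each strip.
We check in Section~\ref{sc:construction} that $T$ extends to a regular star triangulation of $\Delta$.
Let $X_T$ be a Calabi--Yau hypersurface obtained from any such extension.

For a point $v$ of a row adjacent to $R_k$, let $g_k(v)$ be the number of segments of $R_k$ that span a triangle of $T$ with $v$.
Triangulations of the strip between $R_j$ and $R_k$ correspond bijectively to sequences $(g_k(v))_{v\in R_j}$ of non-negative integers with sum $\ell_k$.
We call $T$ \emph{admissible} if it satisfies the next condition, in which $v_0,\dots,v_{12}$ are the points of $R_1$ in order.

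\begin{condition}\label{cd:adm}\leavevmode
\begin{enumerate}
\item One has $g_2(v_i)\le 6$ for all $i$, and $g_2(v_0)+\dots+g_2(v_i)<2i$ for $1\le i\le 11$.
\item One has $g_6(w_7^-)\ge1$, $g_6(w_7^+)\ge1$ and $g_c(w_7^-)=0$.
\end{enumerate}
\end{condition}

Our first result is a Torelli-type theorem for cohomology rings.

\begin{theorem}\label{th:1}
Let $T$ and $T'$ be admissible layered triangulations.
If the graded rings $H^\bullet(X_T,\bZ)$ and $H^\bullet(X_{T'},\bZ)$ are isomorphic, then $T=T'$.
\end{theorem}

Counting the admissible triangulations gives our second result.

\begin{theorem}\label{th:2}
There are more than $10^{257}$ smooth projective Calabi--Yau threefolds whose integral cohomology rings are pairwise non-isomorphic.
They can be taken to be mutually birational toric hypersurfaces with $(h^{1,1},h^{2,1})=(491,11)$.
\end{theorem}

Earlier work on the problem falls into two groups.
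On the side of upper bounds, Demirtas--McAllister--Rios-Tascon \cite{DMR} obtained $1.65\cdot10^{428}$ for the whole Kreuzer--Skarke list.
MacFadden--Orevkov--Stepniczka \cite{MOS} showed that the list gives fewer than $1.211\cdot10^{296}$ diffeomorphism types.
They also found more than $10^{276}$ triangulations of $\Delta$ that differ on the $2$-faces.
They stress that this does not bound the number of diffeomorphism types from below, and that they know of no non-trivial lower bound beyond direct enumeration.
On the side of enumeration, the list has $30{,}108$ pairs of Hodge numbers \cite{KS}.
Gendler et al.\ \cite{GMM} found exactly $4$, $27$, $183$, $1184$ and $8036$ simply connected types for $h^{1,1}=1,\dots,5$, and gave bounds for $h^{1,1}=6,7$.
Chandra et al.\ \cite{CCF} obtained bounds for $h^{1,1}\le6$.
Theorem~\ref{th:2} and \cite{MOS} together show that the number $N$ of homotopy types arising from the list satisfies
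\begin{equation}
10^{257}<N<1.211\cdot10^{296}.
\end{equation}
The same bounds hold for homeomorphism types and diffeomorphism types.

The proof uses an elliptic fibration of $X_T$, which is known from F-theory \cite{AM}, \cite[(5.56)]{ANT}.
We first show that the cubic form alone recognizes the classes pulled back from the base.
We then recover individual vertical divisors as simple roots of certain root lattices.
Both steps rest on the Hodge index theorem for surfaces in $X_T$.
Its use as a constraint on the cubic form appears in the work of Wilson \cite{Wil}, and the description of vertical divisors by root systems is familiar from \cite{IMS}.

Section~\ref{sc:cubic} collects standard facts on the cubic forms of toric hypersurfaces.
In Section~\ref{sc:construction}, we construct the threefolds $X_T$.
In Section~\ref{sc:vertical}, we compute the intersection numbers of their vertical divisors.
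Theorem~\ref{th:1} is proved in Section~\ref{sc:proof1}, and Theorem~\ref{th:2} in Section~\ref{sc:proof2}.

%--------------------------------
\section{Cubic forms of toric hypersurfaces}\label{sc:cubic}
%--------------------------------

The simplex $\Delta$ is defined by
\begin{equation}\label{eq:facets}
p_2-p_1\le1,\quad p_1-2p_2\le1,\quad p_1+p_2+p_3\le1,\quad p_1+p_2-6p_3\pm p_4\le1,
\end{equation}
so it is reflexive.
The difference of any two of these five linear forms is primitive, except for the last two.
Hence, every $2$-face other than the unimodular triangle $[w_0,w_{10},e]$ is dual to an edge of length one.

Let $V$ be the set of lattice points in the $2$-skeleton of $\Delta$.
Take a projective simplicial fan that refines the fan over the faces of $\Delta$ and has $V$ as its set of ray generators.
As usual, the points interior to facets are omitted, since their divisors would miss the hypersurface.
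Let $T$ be the induced triangulation of the $2$-skeleton, $X$ a general anti-canonical hypersurface, and $D_v\subset X$ the restriction of the toric divisor of $v\in V$.
We set $H:=H^2(X,\bR)$.
In view of the lengths of the dual edges, the results of \cite{Bat} (see also \cite[Sections 2.1 and 2.2]{BLM}) take the following form.
\begin{itemize}
\item The variety $X$ is a smooth projective Calabi--Yau threefold. Apart from the open orbit, it meets exactly the torus orbits given by simplices of $T$, and meets them transversally.
\item Each $D_v$ is a smooth irreducible surface. Distinct divisors $D_v$ have a common point exactly when their indices span a simplex of $T$. An edge gives a smooth irreducible curve, and a triangle other than $[w_0,w_{10},e]$ gives one point.
\item The space $H$ is spanned by the $D_v$. The only relations are $\sum_v\lambda(v)D_v=0$ for linear forms $\lambda$ on $\bR^4$.
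\end{itemize}
We write $y=\sum_v y(v)D_v$ for the class represented by a function $y\colon V\to\bR$.

Let $[u,v]$ be an edge of $T$ that is not contained in an edge of $\Delta$, and let $[u,v,a]$ and $[u,v,b]$ be the triangles containing it.
There is an integer $n$ with $a+b=(2-n)u+nv$, and the linear relations give
\begin{equation}\label{eq:wall}
yD_uD_v=y(a)+y(b)-(2-n)\,y(u)-n\,y(v).
\end{equation}

For $x\in H$, let $q_x$ be the quadratic form $y\mapsto y^2x$ on $H$.
By Poincar\'e duality, its radical is $\Ann(x):=\{y\in H\mid yx=0\}$.
The product $yD_v$ depends only on the values of $y$ at $v$ and its neighbors, modulo linear forms.
Hence, if $v$ has $d$ neighbors in $T$, and these span together with $v$ a linear space of dimension $r$, then
\begin{equation}\label{eq:rank}
\rank q_{D_v}\le d+1-r.
\end{equation}

We call $x$ \emph{Lorentzian} if $q_x$ has at most one positive eigenvalue.
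Every $D_v$ is Lorentzian by the Hodge index theorem, and the property is preserved by isomorphisms of cubic forms.

\begin{lemma}\label{lm:index}
Let $x$ be Lorentzian. Let $y,y'\in H$ satisfy $yx\ne0$, $y^2x\ge0$ and $yy'x=0$.
Then $y'^2x\le0$.
If $y'^2x=0$, then $y'x$ is a multiple of $yx$, and it is zero when $y^2x>0$.
\end{lemma}
\begin{proof}
The form $q_x$ is non-degenerate on $H/\Ann(x)$, where $y$ is a non-zero vector of non-negative square.
It therefore has exactly one positive eigenvalue.
The orthogonal complement of $y$ is negative definite if $y^2x>0$, and negative semidefinite with radical $\bR y$ if $y^2x=0$.
\end{proof}

%--------------------------------
\section{Construction of the threefolds}\label{sc:construction}
%--------------------------------

Let $\pr$ be the projection to the coordinates $(p_2,p_3)$.
We put $\rho_j:=\pr(w_j)$ for even $j$ and $\rho_j:=\pr(t_j)$ for odd $j$.
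The vectors $\rho_0,\dots,\rho_{10}$ are
\begin{gather*}
(-2,-1),\ (-1,0),\ (-2,1),\ (-1,1),\ (-2,3),\ (-1,2),\\
(-2,5),\ (-1,3),\ (-1,4),\ (0,1),\ (1,0).
\end{gather*}
They go once around the origin, and any two cyclically consecutive ones form a basis of $\bZ^2$.
They thus define a smooth projective toric surface $B$ with boundary curves $C_0,\dots,C_{10}$.
The classes $C_1,\dots,C_9$ form a basis of $H^2(B,\bZ)$.

\begin{lemma}\label{lm:S}
The collection $S$ is a unimodular triangulation of $\partial\Delta_0$, and the fan over it is projective.
\end{lemma}
\begin{proof}
Consider the toric $\mathbb{P}^1$-bundle over $B$ with ray generators $e$, $s$, $w_k$ ($k$ even) and $t_j$ ($j$ odd).
Take the star subdivisions of its fan at the points $\bar t_j=t_j+e$, and then at the points $w_j=t_j+\bar t_j$.
The result is a smooth projective fan whose maximal cones are the cones over the triangles of $S$.

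The first facet in \eqref{eq:facets} contains $s$, all $t_j$, and $w_0,\dots,w_{10}$.
The second contains $e$ and the points $w_j,\bar t_j$ with $j\le7$.
The third contains $e$ and those with $j\ge7$.
The remaining facet of $\Delta_0$ is $[w_0,w_{10},e]$.
Hence, every triangle of $S$ lies in a facet, and the lemma follows.
\end{proof}

In particular, the $23$ vertices of $S$ are all the lattice points of $\partial\Delta_0$.
The set $V$ consists of the $472$ points of the rows, the three points $e,w_0,w_{10}$, and $20$ further points.
Thus $|V|=495$ and $\dim H=491$.

The next argument follows the method of \cite[Lemma 3.3]{KZ}, \cite[Section 3.2]{Mac} and \cite[Section 3]{MOS}.

\begin{proposition}\label{pr:regular}
Every layered triangulation $T$ is induced by a projective simplicial fan as in Section~\ref{sc:cubic}.
\end{proposition}
\begin{proof}
Take a strictly convex piecewise linear function on the fan over $S$, and let $h_0$ be its pullback to $V$.
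As a height function, $h_0$ induces $S$ on both copies of $\partial\Delta_0$, and it induces the subdivision into strips on the large faces.

The order of the triangles in a strip defines a total order on the segments of its two rows.
The adjacency graph of the rows is a tree.
Adding one row at a time, we therefore find a total order on all segments that extends the nine given orders.
Assign real numbers to the segments, increasing in this order.
Let $h_1\colon V\to\bR$ be a function having these numbers as its increments along the rows.
Across an interior edge of a strip, the bend of $h_1$ is the difference of the numbers of two successive segments, which is positive.
Hence, $h_0+\varepsilon h_1$ induces $T$ on the $2$-skeleton for small $\varepsilon>0$.

A small generic perturbation $h$ of this function induces triangulations of the facets of $\Delta$ that extend $T$.
For a large constant $\kappa$, the values $h(v)+\kappa$ define a strictly convex function on the fan over them.
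\end{proof}

%--------------------------------
\section{Vertical divisors}\label{sc:vertical}
%--------------------------------

In this section, $T$ is any layered triangulation and $X=X_T$.
The map $\pr$ sends every simplex of $T$ into a cone of the fan of $B$.
It therefore defines a morphism $\pi\colon X\to B$.
We set
\[
L:=\pi^\ast H^2(B,\bR),\qquad \delta_j:=\pi^\ast C_j,\qquad F:=\pi^\ast[\mathrm{pt}]\in H^4(X,\bR).
\]
The coefficient of $D_v$ in $\delta_j$ is $\mu$ if $\pr(v)=\mu\rho_j$ with $\mu>0$, and is zero otherwise.
We have $FD_{s^+}=\delta_0\delta_1D_{s^+}=1$, the only contribution coming from the triangle $[w_0,s^+,t_1^+]$.
Hence, $\pi^\ast$ is injective.
The space $L$ inherits from $B$ a form $(\ ,\ )$ of signature $(1,8)$, and
\begin{equation}\label{eq:base}
zz'=(z,z')F\qquad(z,z'\in L).
\end{equation}

For odd $j$, we call $t_j^\pm,\bar t_j^\pm$ the \emph{tails} of $R_j$, and let $V_j$ be the union of $R_j$ and its four tails.
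For $j\in\{2,4,6,8\}$, we put $V_j:=R_j$.
Finally, we put $V_c:=R_c\setminus\{w_c^\pm\}$.
Let $U_k\subset H$ be the span of the $D_v$ with $v\in V_k$.

The sets $V_k$ partition $V\setminus\{e,s^\pm,w_0,w_{10}\}$, and the five omitted points span $\bR^4$.
The corresponding $490$ divisors are thus linearly independent.
Each of them is mapped into a curve of $B$, so
\begin{equation}\label{eq:vertical}
F^\perp:=\{y\in H\mid yF=0\}=U_1\oplus\dots\oplus U_9\oplus U_c.
\end{equation}
For $y\in F^\perp$, the coefficients $y(v)$ and the components $y_k\in U_k$ always refer to this basis.
For a segment $\sigma=[a,b]$ with $a<b$, we write $y_\sigma:=y(b)-y(a)$.
For $1\le j\le9$, we define
\[
\langle y,y'\rangle_j:=-\delta_{j-1}yy'\qquad(y,y'\in U_j+U_c).
\]

\begin{lemma}\label{lm:forms}
One has $L\cdot U_c=0$, and $zy=(z,\delta_j)\delta_{j-1}y$ for $z\in L$ and $y\in U_j$.
For $y,y'\in F^\perp$,
\begin{equation}\label{eq:pencil}
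zyy'=-\sum_{j=1}^9(z,\delta_j)\langle y_j,y'_j\rangle_j.
\end{equation}
If $j$ is odd, the Gram matrix of $(D_v)_{v\in V_j}$ is the Cartan matrix of the affine diagram $\widetilde{\mathsf D}_{\ell_j+4}$, formed by the path $R_j$ with two tails at each end.
If $j$ is even, then $\langle y,y\rangle_j=2\sum_\sigma y_\sigma^2$, where $\sigma$ runs over the segments of $R_j$.
\end{lemma}
\begin{proof}
If $\pi(D_v)\subset C_j$, the restriction of $z$ to $D_v$ depends only on its degree on $C_j$.
Since $C_{j-1}C_j=1$, we get $zD_v=(z,\delta_j)\delta_{j-1}D_v$.
For $v\in V_c$, this holds with $j=7$, and $\delta_6D_v=0$ because $v$ has no neighbor in $R_6$.
For $y\in U_j$ and $y'\in U_k$ with $1\le j<k\le9$, the linear function $z\mapsto zyy'$ is a multiple of both $(z,\delta_j)$ and $(z,\delta_k)$, so it is zero.
This proves \eqref{eq:pencil}.

For distinct $u,v\in V_j$, the number $\delta_{j-1}D_uD_v$ counts the triangles $[u,v,a]$, weighted by the coefficient of $D_a$ in $\delta_{j-1}$.
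If $j$ is odd, there is one contributing triangle for each edge of the stated diagram, and its weight is $1$.
If $j$ is even, there is one for each segment of $R_j$, and its weight is $2$.
The diagonal entries follow from $\delta_{j-1}\delta_jD_v=FD_v=0$.
Here $\delta_j$ has coefficient $2$ on $R_j$ and $1$ on the tails for odd $j$, and coefficient $1$ on $R_j$ for even $j$.
\end{proof}

Thus $\langle\ ,\ \rangle_j$ is positive semidefinite with radical $\bR\delta_j+U_c$.
The ranks of these nine forms are
\begin{equation}\label{eq:ranks}
(r_1,\dots,r_9)=(16,24,40,48,64,72,88,56,32),
\end{equation}
and they are pairwise distinct.

\begin{lemma}\label{lm:matter}
Suppose that either $k\in\{2,4,6,8\}$ and $v\in V_{k-1}\cup V_{k+1}$, or $k=c$ and $v\in R_7\cup\{e\}$.
Then
\begin{equation}\label{eq:matter}
y^2D_v=-\sum_\sigma y_\sigma^2\qquad(y\in U_k),
\end{equation}
where $\sigma$ runs over the segments of $R_k$ that span a triangle with $v$.
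In particular, $q_{D_e}$ is negative definite on $U_c$.
Moreover, $D_e^2\cdot U_c=0$.
\end{lemma}
\begin{proof}
For distinct $a,b\in R_k$, the number $D_aD_bD_v$ is $1$ if $[a,b]$ is one of these segments, and $0$ otherwise.
It remains to show that $D_aD_v\sum_{b\in R_k}D_b=0$ for $a\in V_k$.
For even $k$, the sum is $\delta_k$, and the claim follows from \eqref{eq:pencil}.
For $k=c$, we may assume that $[a,v]$ is an edge.
The two triangles containing it lie in one strip, on which the indicator function of $R_c$ is affine.
The claim then follows from \eqref{eq:wall}.

Every segment of $R_c$ spans a triangle with $e$, and $y(w_c^\pm)=0$ for $y\in U_c$.
This gives the definiteness.
Finally, a point $a\in V_c$ is the midpoint of its two neighbors in $R_c$, so \eqref{eq:wall} for the edge $[a,e]$ gives $D_e^2D_a=0$.
\end{proof}

\begin{lemma}\label{lm:ann}
For $1\le j\le9$, the following holds.
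\begin{enumerate}
\item The annihilator in $H$ of $\delta_j^\perp:=\{z\in L\mid(z,\delta_j)=0\}$ is $U_j+U_c$. The annihilator of $L$ is $U_c$.
\item If $j\ne7$, then $U_j=\{y\in U_j+U_c\mid y\cdot U_c=0\}$.
\item If $y\in U_j+U_c$ is an integral class, then $y(v)\in\bZ$ for all $v\in V_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:forms}, the space $U_j+U_c$ annihilates $\delta_j^\perp$.
Conversely, suppose that $y$ annihilates $\delta_j^\perp$.
Since $\delta_j^\perp$ is not totally isotropic, \eqref{eq:base} gives $y\in F^\perp$.
By \eqref{eq:pencil}, the component $y_k$ lies in the radical of $\langle\ ,\ \rangle_k$ for $k\ne j,c$.
Hence, $y$ is congruent to some $z_0\in L$ modulo $U_j+U_c$, and \eqref{eq:base} gives $z_0\in\bR\delta_j\subset U_j+U_c$.
Intersecting over $j$ gives the annihilator of $L$.

For $j\ne7$, no point of $V_j$ is a neighbor of a point of $V_c$, so $U_j\cdot U_c=0$.
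By Lemma~\ref{lm:matter}, a non-zero element of $U_c$ has non-zero square.
This proves the second statement.

Each $v\in V_j$ lies on a $2$-face other than the large face containing $R_c$.
By \eqref{eq:S} and the list of strips, that face contains a triangle with no vertex in $V_j\cup V_c$.
The coefficients of $y$ vanish on this triangle.
The left hand side of \eqref{eq:wall} is an integer, so integrality of the coefficients passes from triangle to triangle across the face.
\end{proof}

For odd $j$, we put
\[
I_j:=V_j\quad(j\ne7),\qquad I_7:=R_7\setminus\{w_7^\pm\}.
\]
For $v\in R_j$, let $g(v)$ be the sum of $g_k(v)$ over the rows $R_k$ adjacent to $R_j$.
For a tail $v\in I_j$, we put $g(v):=0$.

\begin{lemma}\label{lm:ruled}
Let $j$ be odd.
\begin{enumerate}
\item For $v\in I_j$, one has $\rank q_{D_v}\le2+g(v)$. If $g(v)=0$, then $D_v^3=8$.
\item Let $\beta$ be a non-negative integral combination of the $D_v$ with $v\in I_j$ and $g(v)=0$. If $\langle\beta,\beta\rangle_j=2$, then $\beta^3>0$.
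\end{enumerate}
\end{lemma}
\begin{proof}
If $v\in I_j$ is interior to a $2$-face, it has $4+g(v)$ neighbors, and $r=3$ in \eqref{eq:rank}.
Otherwise, $v$ is an end of $R_j$ with $j\ne7$, or a point of $I_7$.
It then has $5+g(v)$ neighbors, and $r=4$.
This proves the bound.

Suppose that $g(v)=0$, and choose a neighbor $u$ of $v$ in the Dynkin diagram.
Let $f,C,K$ be the images of $\delta_{j-1},D_u,D_v$ in $H/\Ann(D_v)$, with the form $q_{D_v}$.
By Lemma~\ref{lm:forms}, we have $f^2=0$, $fC=1$ and $fK=-2$.
Hence, $f$ and $C$ form a basis.
The curve $D_u\cap D_v$ has degree one over $C_j$, so it is rational, and adjunction on $D_v$ gives $C^2+CK=-2$.
It follows that $K=-2C+(C^2-2)f$, and therefore $D_v^3=K^2=8$.
Any class with degree one on $f$ has the form $C+bf$, which gives
\begin{equation}\label{eq:adj}
y^2D_v+yD_v^2=-2\qquad\text{if $y\in U_j$ and $\langle y,D_v\rangle_j=-1$.}
\end{equation}

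Some point $v\in R_j$ has $g(v)>0$, so the support of $\beta$ is a proper subset of $V_j$.
Thus $\beta$ is a positive root of a finite simply laced root system.
If it is simple, then $\beta^3=8$.
Otherwise, $\beta=\beta'+D_v$ with a positive root $\beta'$ satisfying $\langle\beta',D_v\rangle_j=-1$.
By \eqref{eq:adj}, we have $\beta^3=\beta'^3-6+8$, and we conclude by induction on the height.
\end{proof}

%--------------------------------
\section{Proof of Theorem~\ref{th:1}}\label{sc:proof1}
%--------------------------------

We begin by characterizing $L$ in terms of the cup product.
No nefness or effectivity is assumed in the following statement.

\begin{proposition}\label{pr:base}
Let $T$ be a layered triangulation satisfying Condition~\ref{cd:adm}.1.
Let $M\subset H$ be a $9$-dimensional subspace with a symmetric bilinear form $Q$ of signature $(1,8)$.
Suppose that there is a non-zero class $G\in H^4(X_T,\bR)$ such that
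\[
\eta\eta'=Q(\eta,\eta')\,G\qquad(\eta,\eta'\in M).
\]
Then $M=L$.
\end{proposition}
\begin{proof}
Put $G_v:=GD_v$.
The restriction of $q_{D_v}$ to $M$ is $G_vQ$.
Since $D_v$ is Lorentzian, we have
\begin{equation}\label{eq:Gv}
G_v\ge0\ \text{ for all $v\in V$},\qquad G_v=0\ \text{ if }\rank q_{D_v}\le8.
\end{equation}
By Lemma~\ref{lm:ruled} and Condition~\ref{cd:adm}.1, it follows that $G_v=0$ for all $v\in V_1$.

First, we show that $G_{w_0}=0$.
Let $1\le i\le11$, and put $\gamma_i:=g_2(v_0)+\dots+g_2(v_i)$.
The vertices opposite to the edge $[v_i,v_{i+1}]$ are $w_0=(-3,-2,-1,0)$ and $(-3,-2,1,\gamma_i-12)$.
Since $v_i=(-3,-2,0,i-6)$, the relation \eqref{eq:wall} gives
\begin{equation}\label{eq:positive}
D_{v_{i+1}}^2D_{v_i}=2i-\gamma_i>0.
\end{equation}

The space $M$ is totally isotropic for $q_{D_{v_{12}}}$.
By Lemma~\ref{lm:index}, the equation $\eta D_{v_{12}}=0$ therefore imposes at most one linear condition on $\eta\in M$.
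We add the seven conditions
\[
\eta D_uD_{w_0}=0\qquad\bigl(u\in\{v_0,\,s^\pm,\,t_1^\pm,\,\bar t_1^\pm\}\bigr).
\]
As $\dim M=9$, these equations have a common solution $\eta\ne0$.

We have $\eta^2D_{v_i}=0$ for all $i$.
If $\eta D_{v_{i+1}}=0$ with $1\le i\le11$, then \eqref{eq:positive} and Lemma~\ref{lm:index}, applied to $x=D_{v_i}$, $y=D_{v_{i+1}}$ and $y'=\eta$, give $\eta D_{v_i}=0$.
By descending induction, this holds for all $i\ge1$.
The neighbors of $w_0$ are $e$, $w_{10}$, $s^\pm$ and the points of $V_1$.
Hence, $\eta D_uD_{w_0}=0$ for every $u\in V\setminus\{e,w_0,w_{10}\}$.
These divisors $D_u$ span $H$, because $e,w_0,w_{10}$ are linearly independent.
Thus $\eta D_{w_0}=0$.
Since $Q$ is non-degenerate, we obtain $G_{w_0}=0$.

Next, we show that $G$ is a multiple of $F$.
We have $\sum_v\lambda(v)G_v=0$ for every linear form $\lambda$.
The only point of $V$ with $p_3<0$ is $w_0$.
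Taking $\lambda=p_3$ and using \eqref{eq:Gv}, we get $G_v=0$ whenever $p_3(v)>0$.
The points with $p_3=0$ are $e$, $s^\pm$, $w_{10}$ and those of $V_1$.
Taking $\lambda=p_2$ now gives $G_{w_{10}}=0$.
Therefore, $G$ vanishes on the hyperplane \eqref{eq:vertical}, and it is a non-zero multiple of $F$.

Lastly, let $\eta\in M$ be arbitrary.
Choose $\eta'\in M$ with $Q(\eta,\eta')=0$ and $Q(\eta',\eta')\ne0$.
Then $Q(\eta',\eta')G\eta=\eta'^2\eta=0$, so $\eta\in F^\perp$.
If $z\in L$ is the pullback of an ample class, then $z\eta^2=Q(\eta,\eta)\,zG=0$.
By \eqref{eq:pencil}, each component $\eta_j$ lies in the radical of $\langle\ ,\ \rangle_j$.
Hence, $\eta=z_0+y$ with $z_0\in L$ and $y\in U_c$.

The class $y^2=\eta^2-z_0^2$ is a multiple of $F$.
Since $yD_{s^+}=0$ and $FD_{s^+}=1$, we get $y^2=0$.
Lemma~\ref{lm:matter} then gives $y=0$.
Thus $M\subset L$, and the dimensions agree.
\end{proof}

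For the rest of this section, $T$ and $T'$ are as in Theorem~\ref{th:1}.
Objects attached to $T'$ carry a prime.
The ring isomorphism gives an isomorphism $\varphi\colon H'\to H$ that preserves the integral lattices, and preserves the cubic forms up to sign.
Replacing $\varphi$ with $-\varphi$ if necessary, we assume that it preserves the cubic forms.
We extend it to $H^4$ by Poincar\'e duality, so that it is multiplicative.
The hypotheses are symmetric in $T$ and $T'$, so what we prove for $\varphi$ also applies to $\varphi^{-1}$.

\begin{lemma}\label{lm:blocks}
One has $\varphi(\delta_j')=\delta_j$ for all $j$, and
\[
\varphi(U_c')=U_c,\qquad\varphi(U_7'+U_c')=U_7+U_c,\qquad\varphi(U_j')=U_j\quad(j\ne7).
\]
For $1\le j\le9$, the map $\varphi$ induces, modulo $U_c$, an isometry of the lattice $\bZ^{V_j}$ with the form $\langle\ ,\ \rangle_j$.
\end{lemma}
\begin{proof}
Proposition~\ref{pr:base} gives $\varphi(L')=L$.
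By \eqref{eq:base}, we have $\varphi(F')=\kappa F$ for some $\kappa\ne0$, and $\varphi$ multiplies $(\ ,\ )$ by $\kappa$.
The signature forces $\kappa>0$.
Lemma~\ref{lm:ann} gives $\varphi(U_c')=U_c$.

For $z\in L$, consider the form induced by $q_z$ on $F^\perp/(L+U_c)$.
By \eqref{eq:pencil}, its determinant is a non-zero constant times $\prod_{j=1}^9(z,\delta_j)^{r_j}$.
It is negative definite exactly when all $(z,\delta_j)$ are positive.
Since the exponents \eqref{eq:ranks} are distinct, $\varphi(\delta_j')$ is a positive multiple of $\delta_j$ for $1\le j\le9$.
Both classes are primitive, because $\delta_j\delta_{j-1}D_{s^+}=1$.
Hence, they are equal.
The cases $j=0,10$ follow by linearity.

The remaining statements follow from Lemma~\ref{lm:ann} and the definition of $\langle\ ,\ \rangle_j$.
\end{proof}

The row $R_7$ needs a separate argument, since $U_7$ is so far determined only modulo $U_c$.

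\begin{lemma}\label{lm:seven}
There is a sign $\epsilon_7$ such that
\begin{equation}\label{eq:ends}
(\varphi x)(w_7^{\pm\epsilon_7})=x(w_7^\pm)\qquad(x\in U_7'+U_c').
\end{equation}
If $t$ is a tail at $w_7^\pm$, then $\varphi(D_t')$ is, up to sign and modulo $U_c$, the divisor of a tail at $w_7^{\pm\epsilon_7}$.
If $u\in I_7$, then $\varphi(D_u')$ is an integral combination of the $D_v$ with $v\in I_7$.
\end{lemma}
\begin{proof}
For a segment $\sigma$ of $R_6$, let $a(\sigma)\in R_7$ be the point that spans a triangle of $T$ with $\sigma$.
By \eqref{eq:matter} and $U_6\cdot U_c=0$, we have
\[
xy^2=-\sum_\sigma x(a(\sigma))\,y_\sigma^2\qquad(x\in U_7+U_c,\ y\in U_6).
\]
The coordinates $y_\sigma$ identify $\bZ^{V_6}/\bZ\delta_6$ with $\bZ^{72}$, equipped with twice the standard form.
An isometry of this lattice permutes the coordinates up to sign.
Comparing the coefficients of $y_\sigma^2$, we find a permutation $\tau$ of the segments such that
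\[
(\varphi x)(a(\tau\sigma))=x(a'(\sigma))\qquad(x\in U_7'+U_c').
\]

By Condition~\ref{cd:adm}.2, both ends of $R_7$ occur among the points $a'(\sigma)$.
Hence, $\varphi$ identifies each of the forms $x\mapsto x(w_7^\pm)$ with a form $x\mapsto x(v)$ for some $v\in R_7$.
The kernel of the latter on $\bZ^{V_7}$ is the root lattice with diagram $V_7\setminus\{v\}$.
It has a component of type $\mathsf A_1$ only if $v$ is an end of $R_7$.
In that case it is $\mathsf A_1^2\oplus\mathsf D_{86}$, and the two tails at $v$ span the components $\mathsf A_1$.
This proves the first two statements.

The common kernel of the two forms is $\mathsf A_1^4\oplus\mathsf A_{83}$, and its last summand is $\bZ^{I_7}$.
For $u\in I_7$, we can therefore write $x:=\varphi(D_u')=\beta+y$ with $\beta\in\bZ^{I_7}$ and $y\in U_c$.
We have $D_e\beta=0$, since $e$ has no neighbor in $R_7$.
Together with Lemmas~\ref{lm:forms} and~\ref{lm:matter}, this gives
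\[
D_e^2x=D_e\delta_6x=\delta_6^2x=0.
\]
The class $x$ is Lorentzian, and $\delta_6x\ne0$ because $\delta_6x^2=-2$.
By Lemma~\ref{lm:index}, we have $D_ex=\mu\delta_6x$ for some $\mu\in\bR$.
Multiplying by $y$, we get $D_ey^2=\mu\delta_6xy=0$.
Hence, $y=0$ by Lemma~\ref{lm:matter}.
\end{proof}

\begin{lemma}\label{lm:simple}
For every odd $j$, the map $\varphi$ restricts to a bijection from $\{D_u'\}_{u\in I_j}$ to $\{D_v\}_{v\in I_j}$.
\end{lemma}
\begin{proof}
Let $u\in I_j$.
By the last two lemmas, $x:=\varphi(D_u')$ is a vector of norm $2$ in $\bZ^{I_j}$.
Write $x=x_+-x_-$ with non-negative vectors of disjoint supports.
If both were non-zero, each would have norm at least $2$.
Since $\langle x_+,x_-\rangle_j\le0$, the norm of $x$ would then be at least $4$.
Hence, $x=\pm\beta$ with $\beta$ non-negative.

Suppose that $x=-\beta$, and let $R_k$ be a row adjacent to $R_j$.
We have $\delta_{j-1}^2x=0$ and $\delta_{j-1}x\ne0$.
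By \eqref{eq:pencil}, we also have $\delta_{j-1}yx=0$ for $y\in U_k$.
Since $x$ is Lorentzian, Lemma~\ref{lm:index} shows that $q_x\le0$ on $U_k$.
On the other hand, \eqref{eq:matter} shows that $q_x=-q_\beta\ge0$ on $U_k$.
Thus $q_x$ vanishes on $U_k$, and $q_{D_u'}$ vanishes on $U_k'$.

Each segment $\sigma$ of $R_k$ gives a non-zero linear form $y\mapsto y_\sigma$ on $U_k$.
Hence, \eqref{eq:matter} implies that $g(v)=0$ on the support of $\beta$, and that $g'(u)=0$.
Lemma~\ref{lm:ruled} now gives both $x^3=D_u'^3=8$ and $x^3=-\beta^3<0$, a contradiction.

Therefore, the matrix of $\varphi$ on $\bZ^{I_j}$ has non-negative integer entries.
So does its inverse, and it is a permutation matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
The bijections of Lemma~\ref{lm:simple} are automorphisms of Dynkin diagrams.
For odd $j\ne7$, we put $\epsilon_j:=+$ if the order of $R_j$ is preserved, and $\epsilon_j:=-$ if it is reversed.

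For $v\in R_j$ with $j$ odd and an adjacent row $R_k$ with $k\ne c$, the formula \eqref{eq:matter} gives
\begin{equation}\label{eq:gap}
g_k(v)=\rank\bigl(q_{D_v}|_{U_k}\bigr).
\end{equation}
Condition~\ref{cd:adm}.1 gives $g_2'(v_0)+g_2'(v_1)\le1$ and $g_2(v_{11})+g_2(v_{12})\ge5$.
Hence, $\epsilon_1=+$.

Let $k\in\{2,4,6,8\}$, and let $t$ be a tail at $w_j^\pm$, where $j$ is $k-1$ or $k+1$.
Its only neighbor in $R_k$ is $w_k^\pm$.
Therefore,
\[
\Ann(D_t)\cap U_k=\{y\in U_k\mid y(w_k^\pm)=0\}.
\]
The left hand side does not change if we negate $D_t$ or add an element of $U_c$ to it.
The two hyperplanes on the right are distinct.
Whether $\varphi$ preserves or exchanges them is thus decided both by $\epsilon_{k-1}$ and by $\epsilon_{k+1}$, where we use Lemma~\ref{lm:seven} for $j=7$.
It follows that $\epsilon_j=+$ for all odd $j$.
By \eqref{eq:gap}, the triangulations $T$ and $T'$ agree on every strip bordering $R_1$, $R_3$, $R_5$ or $R_9$.

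It remains to treat the three strips bordering $R_7$.
Let $u_0,\dots,u_{84}$ be the points of $R_7$ in order.
We put $x:=\varphi(D_{u_0}')$ and $b_i:=x(u_i)\in\bZ$.
By \eqref{eq:ends}, we have $b_0=1$ and $b_{84}=0$.
The numbers
\[
\langle x,D_{u_i}\rangle_7=2b_i-b_{i-1}-b_{i+1}\qquad(1\le i\le83)
\]
are all zero, except for one which equals $-1$.
The exception is at $i=1$ if $\varphi$ preserves the order of $I_7$, and at $i=83$ if it reverses it.

In the second case, $b_i=1+di$ for $i\le83$ with an integer $d$, and the equation at $i=83$ reads $1+84d=-1$.
This is impossible.
Hence, $\varphi(D_{u_i}')=D_{u_i}$ for $1\le i\le83$.
We then have $b_i=d(84-i)$ for $i\ge1$, and the equation at $i=1$ gives $d=0$.
Thus $x-D_{u_0}$ is a combination of tail divisors and elements of $U_c$, and $q_x=q_{D_{u_0}}$ on $U_6$ and on $U_8$.
By \eqref{eq:gap}, we obtain $g_k(u_i)=g_k'(u_i)$ for $k=6,8$ and $i\le83$.
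The case $i=84$ follows because both sequences have sum $\ell_k$.

On $U_c$, the $42$ forms $y_\sigma$ satisfy the single relation $\sum_\sigma y_\sigma=0$.
The rank of $q_{D_{u_i}}$ on $U_c$ is therefore $\min\{g_c(u_i),41\}$.
To separate the values $41$ and $42$, we use that $D_{u_i}^3=8-g(u_i)$ for $1\le i\le83$.

To see this identity, put $v:=u_i$, and let $f,C_\pm,K$ be the images of $\delta_6,D_{u_{i\pm1}},D_v$ in $H/\Ann(D_v)$.
For $k\in\{6,8,c\}$, let $a_0,\dots,a_n$ be the neighbors of $v$ in $R_k$, where $n=g_k(v)$.
The indicator function of $R_k$ is affine on the strip between $R_7$ and $R_k$.
By \eqref{eq:wall}, the curves $D_{a_l}\cap D_v$ thus form a chain in $D_v$ whose sum is orthogonal to each member.
These curves are rational, and the sum of each chain has degree one on $C_\pm$.
Hence, $D_v$ is a ruled surface over $\mathbb P^1$ with sections $C_\pm$, and the three chains are fibers of this ruling.
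The three chains and $C_+$ span a non-degenerate subspace of dimension $2+g(v)$, which is all of $H/\Ann(D_v)$ by Lemma~\ref{lm:ruled}.
In particular, $K$ lies in their span, so it is orthogonal to every $(-1)$-curve disjoint from them.
Any further reducible fiber would contain a $(-1)$-curve disjoint from the section $C_+$, which has degree $-1$ on $K$.
Thus there is no further reducible fiber, and $K^2=8-g(v)$.

We already know that $g_6(u_i)=g_6'(u_i)$, $g_8(u_i)=g_8'(u_i)$ and $D_{u_i}^3=D_{u_i}'^3$.
Hence, $g_c(u_i)=g_c'(u_i)$ for $1\le i\le83$.
Both numbers vanish for $i=0$ by Condition~\ref{cd:adm}.2, and the case $i=84$ follows from the sum.
We conclude that $T=T'$.
\end{proof}

%--------------------------------
\section{Proof of Theorem~\ref{th:2}}\label{sc:proof2}
%--------------------------------

We use Raney's cycle lemma \cite{Ran}: a finite sequence of integers with sum $1$ has exactly one cyclic shift all of whose partial sums are positive.

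\begin{lemma}\label{lm:count}
At least $6{,}167{,}096$ triangulations of the strip between $R_1$ and $R_2$ satisfy Condition~\ref{cd:adm}.1.
\end{lemma}
\begin{proof}
By inclusion and exclusion, the number of sequences $(h_1,\dots,h_{12})\in\{0,\dots,5\}^{12}$ with sum $23$ is
\[
\binom{34}{11}-12\binom{28}{11}+66\binom{22}{11}-220\binom{16}{11}=74{,}005{,}152.
\]
The integers $2-h_i$ have sum $1$.
By the cycle lemma, one twelfth of these sequences satisfy $h_1+\dots+h_i<2i$ for all $i$.
For each of them, the sequence
\[
(g_2(v_0),\dots,g_2(v_{12})):=(0,h_1,\dots,h_{11},h_{12}+1)
\]
has sum $24$ and satisfies Condition~\ref{cd:adm}.1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The strip between $R_j$ and $R_k$ has $\binom{\ell_j+\ell_k}{\ell_k}$ unimodular triangulations.
Condition~\ref{cd:adm}.2 leaves $\binom{154}{70}$ of them between $R_6$ and $R_7$, and $\binom{125}{42}$ between $R_7$ and $R_c$.
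The choices in different strips are independent, and we have the following lower bounds:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{rows}&\text{choices}&\text{lower bound}\\\hline
R_1,R_2&\text{Lemma~\ref{lm:count}}&6.16\cdot10^{6}\\
R_2,R_3&\binom{60}{24}&3.60\cdot10^{16}\\
R_3,R_4&\binom{84}{36}&7.17\cdot10^{23}\\
R_4,R_5&\binom{108}{48}&1.28\cdot10^{31}\\
R_5,R_6&\binom{132}{60}&2.19\cdot10^{38}\\
R_6,R_7&\binom{154}{70}&7.78\cdot10^{44}\\
R_7,R_8&\binom{140}{56}&5.71\cdot10^{39}\\
R_8,R_9&\binom{84}{28}&1.52\cdot10^{22}\\
R_7,R_c&\binom{125}{42}&3.39\cdot10^{33}
\end{array}
\]
The product of the last column exceeds $1.02\cdot10^{257}$.
By Proposition~\ref{pr:regular}, each admissible $T$ gives a smooth projective Calabi--Yau threefold $X_T$.
By Theorem~\ref{th:1}, their cohomology rings are pairwise non-isomorphic.
If we define all of them by the same general Laurent polynomial, they share their intersection with the open torus, so they are birational.
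\end{proof}

\begin{remark}
Birational smooth projective Calabi--Yau threefolds are derived equivalent \cite{Bri}.
Hence, a single Calabi--Yau threefold can have Fourier--Mukai partners of more than $10^{257}$ different homotopy types.
\end{remark}

\begin{remark}
There are about $1.5\cdot10^{260}$ layered triangulations, so Condition~\ref{cd:adm} costs roughly three orders of magnitude.
Some restriction is necessary in Theorem~\ref{th:1}, since the reflection $p_4\mapsto-p_4$ permutes the layered triangulations and preserves the diffeomorphism type.
We do not determine the exact number of homotopy types.
In particular, we do not know whether this reflection accounts for all isomorphisms of cohomology rings among arbitrary triangulations of the $2$-faces of $\Delta$.
\end{remark}

\end{document}
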